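\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\newtheorem{step}{Step}
\newtheorem{maintheorem}{Main Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{butler}{Butler's~theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definitionwon}{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\numberwithin{equation}{section}

\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}
\title[Stability of Jet Kernel Bundles]{Stability of Jet Kernel Bundles of Vector Bundles on Curves}
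\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $C$ be a smooth projective curve of genus $g \ge 2$ and let $V$ be a vector bundle on $C$. We prove that the kernel of the evaluation of $k$-jets of $V$ is (semi)stable whenever $V$ is (semi)stable and its slope exceeds an explicit bound depending only on $g$ and $k$. This extends Butler's theorem to jets of every order, and proves the Ein--Lazarsfeld conjecture on these kernels for bundles of every rank and in every characteristic. In characteristic zero the bound is linear in $g$. More generally, we determine when the Picard bundle of a vector bundle of large slope is stable on a given curve in the Jacobian.
\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}

Let $C$ be a smooth projective curve of genus $g \ge 2$ over an algebraically closed field, and let $V$ be a vector bundle on $C$ of large slope $\mu(V) = \deg V / \rk V$. The sections of $V$ which vanish to a given order at a moving point of $C$ form a new vector bundle on $C$. Does this bundle inherit the stability of $V$? For simple zeros the answer is classical.

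\begin{butler}[{\cite[Theorem~1.2]{Butler}}]
Let $M_V$ be the kernel of $H^0(V) \otimes \OO_C \to V$. If $V$ is semistable and $\mu(V) \ge 2g$, then $M_V$ is semistable. If $V$ is stable and $\mu(V) > 2g$, then $M_V$ is stable.
\end{butler}

The bound does not involve the rank of $V$. We ask whether the same is true for zeros of higher order.

\begin{definitionwon}
Let $P^k(V)$ be the bundle of principal parts of order $k$ of $V$. The \emph{$k$-th jet kernel bundle} of $V$ is
\begin{equation*}
R^k(V) = \ker \bigl( H^0(V) \otimes \OO_C \to P^k(V) \bigr).
\end{equation*}
\end{definitionwon}

Thus $R^0(V) = M_V$. If $L$ is a very ample line bundle, then $R^1(L)^{\vee} \otimes L$ is the normal bundle of $C$ in the embedding given by $|L|$.

\begin{question}\label{question:jets}
Is there a number $\mu(g,k)$ such that $R^k(V)$ is (semi)stable for every (semi)stable bundle $V$, of any rank, with $\mu(V) \ge \mu(g,k)$?
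\end{question}

For line bundles in characteristic zero, the semistability statement was conjectured by Ein and Lazarsfeld \cite[\S4]{Ein-Lazarsfeld}, who proved its analogue on elliptic curves. Put $M = (k+1)^2 g$. Ein and Niu \cite[Corollary~1.4]{Ein-Niu} proved that $R^k(L)$ is semistable when $\deg L - g - k = M$. The conjecture was recently proved by Du and Sun \cite[Theorem~A]{Du-Sun}: in characteristic zero, $R^k(L)$ is stable when $\deg L - g - k \ge M(M+1)$.

These arguments do not answer Question~\ref{question:jets}. The restriction theorem of \cite{Du-Sun} uses Bogomolov's inequality, and hence characteristic zero. It also requires the rank of a suitable twist of the kernel bundle to exceed the square of its degree. For a fixed slope $\mu(V)$ this rank and this degree are both proportional to $\rk V$, so the requirement fails in large rank. The cohomological arguments of \cite{Ein-Niu} and \cite[\S6]{Du-Sun} use the fact that a general line bundle of degree $g-1$ has no sections. The corresponding statement for general twists of semistable bundles is false \cite{Raynaud}. To our knowledge, Question~\ref{question:jets} was open for every $k \ge 1$.

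We answer it affirmatively, for all curves and in all characteristics.

\begin{maintheorem}[Theorem~\ref{theorem:jets}]\label{main:A}
Let $C$ be a smooth projective curve of genus $g \ge 2$, let $k \ge 1$, and let $V$ be a semistable (resp.\ stable) vector bundle on $C$. If
\begin{equation*}
\mu(V) \ge (k+1)^4 g^2 + 2g + k + 1,
\end{equation*}
then $R^k(V)$ is semistable (resp.\ stable). In characteristic zero, the same conclusion holds if
\begin{equation*}
\mu(V) \ge 3(k+1)^5 g.
\end{equation*}
\end{maintheorem}

We do not claim that the constants are sharp. However, a bound for $k=1$ must grow at least linearly in $g$: on a hyperelliptic curve, $R^1(L)$ is not semistable for a general $L$ of degree $4g$ \cite[Theorem~2.1]{Liu}.

Butler applied his theorem to multiplication maps. Their higher order analogues are the Gaussian maps, whose surjectivity was studied in \cite{Bertram-Ein-Lazarsfeld} and \cite{Pareschi}. When one of the two bundles has large slope, Main Theorem~\ref{main:A} gives the exact condition on the slope of the other.

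\begin{maintheorem}[Theorem~\ref{theorem:gaussian}]\label{main:B}
Let $V$ be a semistable bundle satisfying the hypotheses of Main Theorem~\ref{main:A}. The map
\begin{equation*}
H^0(V) \otimes H^0(E) \to H^0(P^k(V) \otimes E)
\end{equation*}
is surjective for every semistable bundle $E$ with
\begin{equation*}
\mu(E) > 2g - 1 + k + \frac{(k+1)^2 g}{\mu(V) - g - k}.
\end{equation*}
It fails to be surjective for some semistable $E$ whose slope equals the right hand side.
\end{maintheorem}

Question~\ref{question:jets} is a special case of a question on Picard bundles. Let $X$ be a curve of genus $g_x$, and let $V$ be a bundle on $X$ with $\mu_{\min}(V) > 2g_x - 2$. The \emph{Picard bundle} $\widehat{V}$ on $\pic^0(X)$ has fiber $H^0(V \otimes \alpha)$ at $\alpha$. Its stability with respect to the theta divisor was proved by Kempf \cite{Kempf-1990} and Ein--Lazarsfeld \cite{Ein-Lazarsfeld} for line bundles, and by Li \cite{Li} for stable bundles of slope greater than $2g_x$. Up to twists, $R^k(V)$ is the pullback of a Picard bundle by $-(k+1)$ times the Abel--Jacobi map.

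\begin{question}\label{question:picard}
Let $j : Y \to \pic^0(X)$ be a nonconstant morphism from a smooth projective curve. For which bundles $V$ of large slope is $j^{\ast}\widehat{V}$ stable?
\end{question}

After twisting $V$, we may assume that $j(Y)$ contains the origin. The correspondence defined by $j$ then has a transpose $\varphi : X \to \pic^0(Y)$. Let $Z$ be the normalization of the curve $\varphi(X)$, let $g_z$ be its genus, and let $h : X \to Z$ be the induced covering. Let $\delta$ be the degree on $Z$ of the principal polarization of $\pic^0(Y)$.

\begin{maintheorem}[Theorem~\ref{theorem:picard}]\label{main:C}
Let $V$ be a vector bundle on $X$ with $\mu_{\min}(V) > 2g_x - 2$ and
\begin{equation*}
\mu(h_{\ast}V) \ge \delta^2 + 2g_z.
\end{equation*}
Then $j^{\ast}\widehat{V}$ is semistable (resp.\ stable) if and only if $h_{\ast}V$ is semistable (resp.\ stable).
\end{maintheorem}

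In particular, if $\varphi$ is birational onto its image, then the Picard bundles of all stable bundles of large slope are stable on $Y$.

Section~\ref{section:separating} constructs the auxiliary bundles on which everything depends. In Section~\ref{section:picard} we use them to bound the degrees of subbundles, and we deduce Main Theorem~\ref{main:C}. Section~\ref{section:jets} treats jet kernel bundles and contains the proofs of Main Theorems~\ref{main:A} and~\ref{main:B}.

\subsubsection*{Ideas of proofs}
Assume that $\varphi$ is birational onto its image, and let $F \subset j^{\ast}\widehat{V}$ have rank $t$ and degree $-e$. We compare two twists of $F$.

The first twist is by a bundle $U$ on $Y$ of rank $\ell$ with $\chi(U) = 1$. The transform of $U$ to $X$ is a line bundle $N$, so the sections of $F \otimes U$ are sections of $V \otimes N$. There are at least $t - \ell e$ of them, and they determine a subbundle $V' \subset V$. The semistability of $V$ bounds $t - \ell e$ in terms of $\rk V'$.

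The second twist is by a general line bundle $A$ with $\chi(A) = 0$. We have $h^1(F \otimes A) = e$. The corresponding translate of the theta divisor meets $X$ in $\delta$ points, and each of them supplies linear forms on $H^1(F \otimes A)$. We choose $U$ so that the contributions of different points cannot cancel. This gives $e \ge \delta \rk V'$, and the two bounds together are exactly the semistability inequality.

Interchanging the two factors of $X \times Y$ is an idea of Ein and Niu \cite{Ein-Niu}. The family of extensions from which we take $U$ was introduced, for jets, by Du and Sun \cite[\S6.1]{Du-Sun}. They use it to obtain a twist of $R^k(L)$ without cohomology in special degrees. The new points here are the separation property of Definition~\ref{definition:separating} and the resulting inequality $e \ge \delta \rk V'$. No twist without cohomology is needed.

\subsection{Preliminaries}\label{subsection:preliminaries}

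We fix our notation for transforms between two curves and state the known results that we use.

\subsubsection*{Sections and slopes}

The following estimate is standard.

\begin{lemma}\label{lemma:sections}
Let $E \neq 0$ be a vector bundle on a curve of genus $g$. If $\mu_{\max}(E) \le \nu$ and $\nu \ge 2g$, then
\begin{equation*}
h^0(E) \le (\nu - g + 1) \rk E.
\end{equation*}
Equality implies that $E$ is semistable of slope $\nu$.
\end{lemma}

\begin{proof}
Let $G$ be a Harder--Narasimhan factor of $E$. If $\mu(G) > 2g-2$, then $h^0(G) = (\mu(G) - g + 1)\rk G$. Otherwise, twist $G$ by an effective divisor so that its slope lies in $(2g-2, 2g-1]$. This gives $h^0(G) \le g \rk G < (\nu - g + 1)\rk G$. Now sum over the factors.
\end{proof}

\subsubsection*{Transforms}

Let $X$ and $Y$ be curves of genus $g_x$ and $g_y$, and let $p_1$, $p_2$ be the projections of $X \times Y$. A \emph{correspondence} is a line bundle $\PP$ on $X \times Y$ which has degree zero on the fibers of both projections. Put
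\begin{equation*}
\PP_x = \PP|_{\{x\} \times Y}, \qquad \PP^y = \PP|_{X \times \{y\}}, \qquad M = M(\PP) = -\tfrac{1}{2} c_1(\PP)^2,
\end{equation*}
and let $\varphi : X \to \pic^0(Y)$ be the morphism $x \mapsto \PP_x$. For vector bundles $V$ on $X$ and $U$ on $Y$, set
\begin{equation*}
\Phi(V) = p_{2\ast}(p_1^{\ast}V \otimes \PP), \qquad \Psi(U) = p_{1\ast}(p_2^{\ast}U \otimes \PP).
\end{equation*}
These sheaves are torsion free, hence locally free. The projection formula gives
\begin{equation}\label{equation:symmetry}
H^0(Y, \Phi(V) \otimes U) = H^0(X \times Y, (V \boxtimes U) \otimes \PP) = H^0(X, V \otimes \Psi(U)),
\end{equation}
and the Riemann--Roch theorem on $X \times Y$ gives
\begin{equation}\label{equation:RR}
\chi((V \boxtimes U) \otimes \PP) = \chi(V)\chi(U) - M \rk V \rk U.
\end{equation}
If $H^1(V \otimes \PP^y) = 0$ for all $y \in Y$, then the formation of $\Phi(V)$ commutes with base change, and \eqref{equation:RR} with $U = \OO_Y$ yields
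\begin{equation}\label{equation:invariants}
\rk \Phi(V) = \chi(V), \qquad \deg \Phi(V) = -M \rk V.
\end{equation}
The same statement holds for $\Psi$.

\subsubsection*{Theta divisors}

Assume that $g_y \ge 1$. The line bundles with a nonzero section form an integral divisor $\Theta \subset \pic^{g_y - 1}(Y)$, which is the divisor defined by the determinant of cohomology. No nontrivial translation preserves $\Theta$. If $h^0(L) = 1$, then $\Theta$ is smooth at $L$. Its tangent space in $H^1(\OO_Y)$ is then the annihilator of the image of
\begin{equation*}
H^0(L) \otimes H^0(K_Y \otimes L^{-1}) \to H^0(K_Y).
\end{equation*}
See \cite{ACGH}, and \cite{Kempf-1973} for arbitrary characteristic.

\subsubsection*{Frobenius morphisms and matroids}

The next two results are needed only in Section~\ref{section:jets}.

\begin{lemma}[\cite{Mehta-Pauly}, \cite{Sun}]\label{lemma:frobenius}
On a curve of genus at least $2$ in positive characteristic, the direct image of a semistable (resp.\ stable) bundle under the relative Frobenius morphism is semistable (resp.\ stable).
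\end{lemma}

\begin{lemma}[\cite{Edmonds}]\label{lemma:edmonds}
Let $r$ be the rank function of a finite matroid and let $n$ be a positive integer. If $|I| \le n\, r(I)$ for every subset $I$ of the ground set, then the ground set can be partitioned into at most $n$ independent sets.
\end{lemma}

\subsubsection*{Notations and conventions}

The ground field is algebraically closed. Its characteristic is arbitrary unless we say otherwise. Curves are smooth, projective and connected. We write $K_Y$ for the canonical bundle of $Y$, and $V_x$ for the fiber of a bundle $V$ at a point $x$. The largest and smallest Harder--Narasimhan slopes are denoted by $\mu_{\max}$ and $\mu_{\min}$.

\section{Separating bundles}\label{section:separating}

Throughout this section, $\PP$ is a correspondence on $X \times Y$ for which $\varphi$ is birational onto its image. In particular $g_y \ge 1$. Put $J = \pic^{g_y - 1}(Y)$. For $A \in J$, set
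\begin{equation*}
W_A = \{ x \in X : h^0(A \otimes \PP_x) > 0 \}.
\end{equation*}
This is the fiber over $A$ of the morphism
\begin{equation*}
\pi : \Theta \times X \to J, \qquad (L, x) \mapsto L \otimes \PP_x^{-1}.
\end{equation*}

For jets in characteristic zero, the next lemma is essentially \cite[Lemma~6.1]{Du-Sun}.

\begin{lemma}\label{lemma:incidence}
We have $M > 0$. There is a dense open subset $J^{\circ} \subset J$ over which $\pi$ is finite and \'etale of degree $M$, and such that every $A \in J^{\circ}$ satisfies the following:
\begin{enumerate}[(a)]
\item $h^0(A) = 0$;
\item $h^0(A \otimes \PP_x) = h^1(A \otimes \PP_x) = 1$ for all $x \in W_A$;
\item $\varphi$ is injective on $W_A$.
\end{enumerate}
Moreover, for general $A$ the set $W_A$ avoids any given finite subset of $X$.
\end{lemma}

\begin{proof}
Choose $x \in X$ at which $d\varphi$ is nonzero, and let $\xi \in H^1(\OO_Y)$ span its image. Choose distinct points $y_1, \dotsc, y_{g_y}$ with $h^0(K_Y(-\sum y_i)) = 0$, and put $L_i = \OO_Y(\sum_{a \neq i} y_a)$. Then $h^0(L_i) = 1$. The tangent space of $\Theta$ at $L_i$ is the annihilator of a differential which vanishes at $y_a$ for $a \neq i$ and not at $y_i$. These differentials form a basis of $H^0(K_Y)$, so one of them does not annihilate $\xi$. Hence $\pi$ is \'etale at some point $(L_i, x)$.

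The variety $\Theta \times X$ is projective and irreducible of dimension $g_y$. Its proper closed subsets therefore have proper closed images in $J$. We remove from $J$ the divisor $\Theta$ and the images of the following subsets: the locus where $\pi$ is not \'etale, the locus where $h^0(L) \ge 2$, and the finitely many divisors $\Theta \times \{x\}$ for which $\varphi^{-1}(\varphi(x)) \neq \{x\}$. What remains is $J^{\circ}$. The last assertion follows in the same way.

For $A \in J^{\circ}$, the scheme $\pi^{-1}(A)$ is the pullback of $\Theta$ by $x \mapsto A \otimes \PP_x$. Its degree is the length of $R^1p_{1\ast}(p_2^{\ast}A \otimes \PP)$. We have $\Psi(A) = 0$, since this sheaf is torsion free of rank zero. So the length is $-\chi(p_2^{\ast}A \otimes \PP) = M$ by \eqref{equation:RR}.
\end{proof}

We let $J' \to J^{\circ}$ be the Galois closure of the connected \'etale covering $\pi^{-1}(J^{\circ}) \to J^{\circ}$. The variety $J'$ is irreducible. The points of $W_A$ define morphisms
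\begin{equation}\label{equation:points}
x_1, \dotsc, x_M : J' \to X,
\end{equation}
which are permuted transitively by the Galois group.

Let $U$ be a vector bundle on $Y$, let $A \in J^{\circ}$, and put $B = K_Y \otimes A^{-1}$. Multiplication of sections gives a map
\begin{equation*}
\gamma_{U,A} : \bigoplus_{x \in W_A} H^0(U \otimes \PP_x) \otimes H^0(B \otimes \PP_x^{-1}) \to H^0(U \otimes B).
\end{equation*}
By Serre duality, $H^0(B \otimes \PP_x^{-1})$ is one-dimensional for $x \in W_A$. We denote a generator by $\zeta_x$.

\begin{definition}\label{definition:separating}
A vector bundle $U$ on $Y$ with $\chi(U) = 1$ is \emph{separating} for $\PP$ if
\begin{enumerate}[(a)]
\item $H^1(U \otimes \PP_x) = 0$ for every $x \in X$, and
\item $\gamma_{U,A}$ is injective for general $A \in J^{\circ}$.
\end{enumerate}
\end{definition}

Separating bundles can be assembled from line bundles, each of which takes care of one part of $W_A$.

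\begin{proposition}\label{proposition:assembly}
Let $A \in J^{\circ}$ and $B = K_Y \otimes A^{-1}$. Suppose that we are given a partition $W_A = S_0 \sqcup S_1 \sqcup \dotsb \sqcup S_n$ with $|S_0| \le 1$, and line bundles $A_1, \dotsc, A_n \in J$, such that for $1 \le i \le n$:
\begin{enumerate}[(i)]
\item $h^0(A_i \otimes \PP_x)$ equals $1$ for $x \in S_i$ and $0$ for $x \in W_A \setminus S_i$;
\item if $\tau_x$ generates $H^0(A_i \otimes \PP_x)$ for $x \in S_i$, then the products $\tau_x \zeta_x$, $x \in S_i$, are linearly independent in $H^0(A_i \otimes B)$.
\end{enumerate}
Then there is a separating bundle of rank $n+1$.
\end{proposition}

\begin{proof}
Choose a line bundle $G$ of degree $g_y$ with $H^1(G \otimes \PP_x) = 0$ for all $x \in X$. This is possible because the line bundles to be avoided have the form $K_Y(-D) \otimes \PP_x^{-1}$ with $D$ effective of degree $g_y - 2$, and these form a family of dimension at most $g_y - 1$. Note that $h^0(G \otimes \PP_x) = 1$ for all $x$.

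Consider all extensions
\begin{equation}\label{equation:extension}
0 \to A_1' \oplus \dotsb \oplus A_n' \to U \to G \to 0, \qquad A_i' \in J,
\end{equation}
with classes $\varepsilon_i \in H^1(A_i' \otimes G^{-1})$. Since $A_i' \otimes G^{-1}$ has degree $-1$, they form a family parametrized by a vector bundle $T$ over $J^n$. In particular $T$ is irreducible. Every such $U$ has rank $n+1$ and $\chi(U) = 1$.

Suppose that $h^1(A_i' \otimes \PP_x) = 1$. The component
\begin{equation}\label{equation:coboundary}
H^0(G \otimes \PP_x) \to H^1(A_i' \otimes \PP_x)
\end{equation}
of the coboundary is then a map between one-dimensional spaces. By Serre duality, it is given by pairing $\varepsilon_i$ with the product of a nonzero section of $G \otimes \PP_x$ and a nonzero section of $K_Y \otimes (A_i' \otimes \PP_x)^{-1}$. This product is nonzero. Hence \eqref{equation:coboundary} is bijective for all $\varepsilon_i$ outside a hyperplane.

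\setcounter{step}{0}
\begin{step}\label{step:nonspecial}
Condition (a) of Definition~\ref{definition:separating} holds on a dense open subset of $T$.
\end{step}

The condition is open because $X$ is proper. By Lemma~\ref{lemma:incidence}, we may choose $A_i' \in J^{\circ}$ so that the sets $W_{A_i'}$ are pairwise disjoint. Choose each $\varepsilon_i$ so that \eqref{equation:coboundary} is bijective at the finitely many points of $W_{A_i'}$. The cohomology sequence of \eqref{equation:extension} then gives $H^1(U \otimes \PP_x) = 0$ for all $x$.

\begin{step}\label{step:special}
Some member $U$ of the family satisfies $H^1(U \otimes \PP_x) = 0$ for all $x \in W_A$, and has $\gamma_{U,A}$ injective.
\end{step}

Take $A_i' = A_i$, and choose $\varepsilon_i$ so that \eqref{equation:coboundary} is bijective for all $x \in S_i$. By (i), we have $H^1(U \otimes \PP_x) = 0$ for $x \in W_A$. If $x \in S_i$ with $i \ge 1$, then $H^0(U \otimes \PP_x)$ is spanned by $\tau_x$, which lies in the summand $A_i$. If $x \in S_0$, then $H^0(U \otimes \PP_x)$ maps isomorphically to $H^0(G \otimes \PP_x)$.

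Take an element of the kernel of $\gamma_{U,A}$. Projecting to $H^0(G \otimes B)$ shows that its component at $S_0$ is zero. The remaining components give a relation in $\bigoplus_i H^0(A_i \otimes B)$, and they vanish by (ii).

\begin{step}
Both conditions of Definition~\ref{definition:separating} hold for a general member of the family.
\end{step}

Let $\Omega \subset T \times J'$ be the open set on which $H^1(U \otimes \PP_{x_a}) = 0$ for $a = 1, \dotsc, M$. By cohomology and base change, the sources of the maps $\gamma_{U,A}$ form a vector bundle of rank $M$ on $\Omega$. Linear independence of sections of $U \otimes B$ can be checked by evaluation at finitely many points of $Y$. Hence the injectivity of $\gamma_{U,A}$ is an open condition on $\Omega$. By Step~\ref{step:special}, it holds on a dense open subset of the irreducible variety $T \times J'$. This subset meets $\{U\} \times J'$ for general $U \in T$. Such a $U$ satisfies (b), and it satisfies (a) by Step~\ref{step:nonspecial}.
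\end{proof}

\begin{corollary}\label{corollary:rank-M}
There is a separating bundle of rank $M$.
\end{corollary}

\begin{proof}
Take $A \in J^{\circ}$ and split $W_A$ into single points $S_0, \dotsc, S_{M-1}$. For $x \in W_A$, put
\begin{equation*}
\Theta_x = \{ L \in J : h^0(L \otimes \PP_x) > 0 \}.
\end{equation*}
These translates of $\Theta$ are pairwise distinct by Lemma~\ref{lemma:incidence}(c). If $S_i = \{x\}$, let $A_i$ be a general point of $\Theta_x$. Then condition (i) of Proposition~\ref{proposition:assembly} holds. Condition (ii) holds because a product of nonzero sections of line bundles is nonzero.
\end{proof}

\section{Picard bundles on curves}\label{section:picard}

\subsection{Degrees of subbundles}

In this subsection we still assume that $\varphi$ is birational onto its image. Let $U$ be a separating bundle of rank $\ell$. By \eqref{equation:invariants}, applied to $\Psi$, the sheaf $N = \Psi(U)$ is a line bundle on $X$ with
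\begin{equation*}
\deg N = -\ell M, \qquad N_x = H^0(U \otimes \PP_x).
\end{equation*}

The following proposition is the main step of the paper. It makes no stability assumption on $V$.

\begin{proposition}\label{proposition:key}
Let $V$ be a vector bundle on $X$, and let $F \subset \Phi(V)$ be a subsheaf of degree $-e$. Regard $\Sigma = H^0(F \otimes U)$ as a subspace of $H^0(V \otimes N)$ by \eqref{equation:symmetry}. Let $V' \subset V$ be the smallest subbundle with $\Sigma \subset H^0(V' \otimes N)$. Then
\begin{equation*}
e \ge M \rk V'.
\end{equation*}
\end{proposition}

\begin{proof}
The space $\Sigma$ generates $V' \otimes N$ outside a finite subset of $X$. Choose $A \in J^{\circ}$ so that $W_A$ avoids this subset and $\gamma_{U,A}$ is injective. Put $B = K_Y \otimes A^{-1}$. Since $\Psi(A) = 0$, we get $H^0(\Phi(V) \otimes A) = 0$ from \eqref{equation:symmetry}. Hence $H^0(F \otimes A) = 0$, and
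\begin{equation}\label{equation:dimension-e}
\dim \Hom(F, B) = h^1(F \otimes A) = -\chi(F \otimes A) = e.
\end{equation}

Restricting the natural map $p_2^{\ast}\Phi(V) \to p_1^{\ast}V \otimes \PP$ to $\{x\} \times Y$, we obtain a homomorphism $\ev_x : F \to V_x \otimes \PP_x$. Define
\begin{equation*}
\beta : \bigoplus_{x \in W_A} V_x^{\vee} \to \Hom(F, B), \qquad \beta\bigl((z_x)_x\bigr) = \sum_{x \in W_A} \zeta_x \cdot (z_x \circ \ev_x).
\end{equation*}

Let $\psi_x$ be a generator of $N_x = H^0(U \otimes \PP_x)$, and let $s \in \Sigma$. Write the value of $s$ at $x$, as a section of $V \otimes N$, in the form $v_x(s) \otimes \psi_x$ with $v_x(s) \in V'_x$. This value is also the restriction of $s$ to $\{x\} \times Y$. So it is the image of $s \in H^0(F \otimes U)$ under $\ev_x \otimes 1_U$. For $z = (z_x)_x$ we therefore have
\begin{equation}\label{equation:pairing}
(\beta(z) \otimes 1_U)(s) = \sum_{x \in W_A} z_x(v_x(s)) \, \psi_x \zeta_x \quad \text{in } H^0(U \otimes B).
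\end{equation}

Suppose that $\beta(z) = 0$. The sections $\psi_x \zeta_x$ are linearly independent, because $\gamma_{U,A}$ is injective. So \eqref{equation:pairing} gives $z_x(v_x(s)) = 0$ for all $x \in W_A$ and all $s \in \Sigma$. For each $x \in W_A$, the vectors $v_x(s)$ span $V'_x$. It follows that
\begin{equation*}
\ker \beta \subset \bigoplus_{x \in W_A} (V'_x)^{\perp}.
\end{equation*}
Since $W_A$ has $M$ points, the rank of $\beta$ is at least $M \rk V'$. We conclude by \eqref{equation:dimension-e}.
\end{proof}

\begin{theorem}\label{theorem:transform}
Assume that $\varphi$ is birational onto its image and that there is a separating bundle of rank $\ell$. Let $V$ be a semistable (resp.\ stable) bundle on $X$ with
\begin{equation*}
\mu(V) \ge \ell M + 2g_x.
\end{equation*}
Then $\Phi(V)$ is semistable (resp.\ stable). Moreover, two stable bundles satisfying this bound are isomorphic if their transforms are isomorphic.
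\end{theorem}

\begin{proof}
Put $\rho = \mu(V) - g_x + 1$, so that $\rho > \ell M$. We have $H^1(V \otimes \PP^y) = 0$ for all $y$. By \eqref{equation:invariants}, the bundle $\Phi(V)$ has rank $\rho \rk V$ and slope $-M/\rho$.

Let $F \subset \Phi(V)$ be a subsheaf of rank $t > 0$ and degree $-e$, and define $\Sigma$ and $V'$ as in Proposition~\ref{proposition:key}. The bundle $V \otimes N$ is semistable of slope $\mu(V) - \ell M \ge 2g_x$. By the Riemann--Roch theorem, Lemma~\ref{lemma:sections} and Proposition~\ref{proposition:key}, we have
\begin{equation}\label{equation:chain}
t - \ell e \le \dim \Sigma \le h^0(V' \otimes N) \le (\rho - \ell M) \rk V' \le (\rho - \ell M)\frac{e}{M}.
\end{equation}
These inequalities also hold if $V' = 0$. Adding $\ell e$ gives $t \le \rho e / M$, that is, $\mu(F) \le -M/\rho$. Thus $\Phi(V)$ is semistable.

Suppose that $\mu(F) = -M/\rho$. Then $e > 0$, and all the inequalities in \eqref{equation:chain} are equalities. Hence $\rk V' = e/M > 0$ and $\Sigma \neq 0$, and $V'$ is semistable of slope $\mu(V)$ by Lemma~\ref{lemma:sections}. If $V$ is stable, this forces $V' = V$, so $t = \rho \rk V = \rk \Phi(V)$. Thus $\Phi(V)$ is stable.

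Finally, let $V_1$ and $V_2$ be stable bundles satisfying the bound, with $\Phi(V_1) \cong \Phi(V_2)$. They have the same rank and degree by \eqref{equation:invariants}. Apply the preceding paragraph to $V = V_1 \oplus V_2$ and the graph $F$ of the isomorphism. We obtain a semistable subbundle $V' \subset V$ with the rank and slope of $V_1$. The nonzero space $\Sigma$ projects injectively to each $H^0(V_i \otimes N)$. So both projections $V' \to V_i$ are nonzero, and they are isomorphisms by stability.
\end{proof}

\subsection{Arbitrary curves in the Jacobian}

Let $j : Y \to \pic^0(X)$ be a nonconstant morphism with $j(y_0) = \OO_X$ for some $y_0 \in Y$. Normalize the Poincar\'e bundle on $X \times \pic^0(X)$ at a point $x_0 \in X$, and use it to define the Picard bundles $\widehat{V}$. Its pullback $\PP$ to $X \times Y$ is trivial on $\{x_0\} \times Y$ and on $X \times \{y_0\}$, so it is a correspondence. The morphism $\varphi$ is nonconstant by the seesaw principle. Let $h : X \to Z$ and $\delta$ be as in the introduction.

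\begin{theorem}\label{theorem:picard}
Let $V$ be a vector bundle on $X$ with $\mu_{\min}(V) > 2g_x - 2$ and
\begin{equation*}
\mu(h_{\ast}V) \ge \delta^2 + 2g_z.
\end{equation*}
Then $j^{\ast}\widehat{V}$ is semistable (resp.\ stable) if and only if $h_{\ast}V$ is semistable (resp.\ stable).
\end{theorem}

\begin{proof}
Let $\overline{\PP}$ be the pullback to $Z \times Y$ of the Poincar\'e bundle on $\pic^0(Y) \times Y$ normalized at $y_0$, and let $\overline{\Phi}$ be the associated transform. The morphism $Z \to \pic^0(Y)$ is birational onto its image, and $M(\overline{\PP}) = \delta$ by Lemma~\ref{lemma:incidence}. The seesaw principle gives $\PP \cong (h \times 1)^{\ast}\overline{\PP}$. Hence, by the projection formula,
\begin{equation}\label{equation:descent}
\Phi(V) \cong \overline{\Phi}(h_{\ast}V), \qquad M(\PP) = \delta \deg h.
\end{equation}
Since $H^1(V \otimes \alpha) = 0$ for all $\alpha \in \pic^0(X)$, base change gives $j^{\ast}\widehat{V} \cong \Phi(V)$.

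Put $E = h_{\ast}V$. If $E$ is semistable or stable, then so is $\overline{\Phi}(E)$, by Corollary~\ref{corollary:rank-M} and Theorem~\ref{theorem:transform}.

Conversely, suppose that $E$ is not stable. It has a nonzero proper semistable subbundle $E'$ with $\mu(E') \ge \mu(E)$, and we may take this inequality to be strict if $E$ is not semistable. Formula \eqref{equation:invariants} applies to $E$ because $H^1(E \otimes \overline{\PP}{}^{y}) = H^1(V \otimes \PP^y) = 0$. It applies to $E'$ because $\mu(E') > 2g_z - 2$. So $\overline{\Phi}(E')$ is a nonzero proper subsheaf of $\overline{\Phi}(E)$, and
\begin{equation*}
\mu(\overline{\Phi}(E')) = \frac{-\delta}{\mu(E') - g_z + 1} \ge \frac{-\delta}{\mu(E) - g_z + 1} = \mu(\overline{\Phi}(E)).
\end{equation*}
The inequality is strict if $\mu(E') > \mu(E)$.
\end{proof}

\begin{remark}
The covering $h$ cannot be ignored, even when $V$ is a line bundle. Let $f : X \to Y$ be a separable ramified covering with $g_y \ge 1$, and put $j(y) = f^{\ast}\OO_Y(y_0 - y)$. Then $h = f$. For any line bundle $L$ on $Y$, the bundle $f_{\ast}f^{\ast}L$ is destabilized by $L$. So there are line bundles on $X$ of arbitrarily large degree whose Picard bundles are not semistable on $Y$.
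\end{remark}

\section{Jet kernel bundles}\label{section:jets}

Let $X = Y = C$ be a curve of genus $g \ge 2$. Let $k \ge 1$ and put $m = k+1$. Fix a point $c \in C$, let $\Delta \subset C \times C$ be the diagonal, and consider the correspondence
\begin{equation*}
\PP = \bigl( \OO_C(mc) \boxtimes \OO_C(mc) \bigr)(-m\Delta).
\end{equation*}
It is trivial on $\{c\} \times C$ and on $C \times \{c\}$. We have
\begin{equation*}
\PP_x = \OO_C(mc - mx), \qquad M = m^2 g.
\end{equation*}
Since $P^k(V) = p_{2\ast}(p_1^{\ast}V \otimes \OO_{m\Delta})$, we have
\begin{equation}\label{equation:jets-as-transform}
R^k(V) = p_{2\ast}\bigl(p_1^{\ast}V(-m\Delta)\bigr) = \Phi(V(-mc)) \otimes \OO_C(-mc).
\end{equation}
If $\mu_{\min}(V) > 2g - 2 + m$, then the evaluation of $k$-jets is surjective, and \eqref{equation:invariants} gives
\begin{equation}\label{equation:slope}
\mu(R^k(V)) = -m - \frac{m^2 g}{\mu(V) - g - k}.
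\end{equation}

\subsection{Stability}

We first identify the covering $h : C \to Z$.

\begin{lemma}\label{lemma:inseparable}
The covering $h$ is an isomorphism in characteristic zero. In positive characteristic it is an iterate, possibly trivial, of the relative Frobenius morphism.
\end{lemma}

\begin{proof}
If $x \neq x'$ and $\varphi(x) = \varphi(x')$, then $\OO_C(x - x')$ is one of the finitely many nontrivial $m$-torsion line bundles. Suppose that this happens for infinitely many pairs. Then the curve $C \subset \pic^1(C)$ meets one of its nontrivial translates in infinitely many points, so the translation preserves $C$. As $g \ge 2$, it also preserves $\Theta = C + \dotsb + C$, which is impossible. Hence $h$ is generically injective, and therefore purely inseparable. The lemma follows from \cite[IV,~2.5]{Hartshorne}.
\end{proof}

Corollary~\ref{corollary:rank-M} uses one line bundle for each point of $W_A$. In characteristic zero, one line bundle can take care of about $g/m$ points at once.

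\begin{proposition}\label{proposition:small-rank}
In characteristic zero, there is a separating bundle for $\PP$ of rank at most $2m^3 + 1$.
\end{proposition}

\begin{proof}
If $g < m$, then $M < m^3$ and Corollary~\ref{corollary:rank-M} applies. Assume that $g \ge m$, and put $s = \lfloor g/m \rfloor$. Then $s \ge g/(2m)$, so that $M/s \le 2m^3$.

\setcounter{step}{0}
\begin{step}\label{step:partition}
For general $A \in J^{\circ}$, there is a partition $W_A = S_1 \sqcup \dotsb \sqcup S_n$ with $n \le 2m^3$, such that $|S_i| \le s$ and $h^0(\OO_C(mS_i)) = 1$ for all $i$.
\end{step}

Here we identify a finite set with the corresponding reduced divisor. For $A \in J^{\circ}$ we have $h^0(A(mc)) = m$, and $W_A$ is the zero set of the determinant of
\begin{equation*}
H^0(A(mc)) \otimes \OO_C \to P^{m-1}(A(mc)).
\end{equation*}
This determinant is a section of $A(mc)^{m} \otimes K_C^{m(m-1)/2}$, a line bundle of degree $M$. Since $W_A$ has $M$ points, this line bundle is $\OO_C(W_A)$. So $W_A$ determines $A$ up to finitely many choices. Hence the morphism $J' \to C^M$ given by \eqref{equation:points} has an image of dimension $g$.

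Call a subset $I \subset \{1, \dotsc, M\}$ independent if $|I| \le s$ and the morphism $(x_a)_{a \in I} : J' \to C^I$ is dominant. This defines a matroid, namely a truncation of the matroid of algebraic independence. Since $s \le g$, there is an independent set $I_0$ with $s$ elements. The Galois group of $J' \to J^{\circ}$ acts transitively on the ground set and preserves independence. For any subset $I$, the average of $|\sigma I_0 \cap I|$ over the elements $\sigma$ of this group is $s|I|/M$. Hence
\begin{equation*}
r(I) \ge \frac{s|I|}{M} \ge \frac{|I|}{2m^3}.
\end{equation*}
By Lemma~\ref{lemma:edmonds}, the ground set has a partition into at most $2m^3$ independent sets.

At a general point of $J'$, each part gives a set $S_i$ of at most $s$ general points of $C$. In characteristic zero, the Wronskian of linearly independent sections is nonzero. So vanishing to order $m$ at a general point imposes $m$ conditions on any space of sections of a line bundle, provided that the space has dimension at least $m$. As $m|S_i| \le g$, we get $h^0(K_C(-mS_i)) = g - m|S_i|$. Thus $h^0(\OO_C(mS_i)) = 1$.

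\begin{step}
The partition of Step~\ref{step:partition}, with $S_0 = \varnothing$, satisfies the hypotheses of Proposition~\ref{proposition:assembly}.
\end{step}

Let $D_i$ be a general effective divisor of degree $g - 1 + m - m|S_i|$, and put
\begin{equation*}
A_i = \OO_C(mS_i + D_i - mc) \in J.
\end{equation*}
Then $A_i \otimes \PP_x = \OO_C(mS_i - mx + D_i)$. By Step~\ref{step:partition}, the number $h^0(\OO_C(mS_i - mx))$ is $1$ for $x \in S_i$ and $0$ for $x \in W_A \setminus S_i$. A line bundle of degree less than $g-1$ has $h^1 > 0$, so adding a general point to it does not change $h^0$. Adding the points of $D_i$ one at a time proves condition (i).

Regard the sections $\tau_x$, $x \in S_i$, as sections of $A_i(mc) = \OO_C(mS_i + D_i)$. After scaling, they all equal the section $\tau$ with divisor $mS_i + D_i$. Regard $\zeta_x$ as a rational section of $B(-mc)$ which is regular outside $x$. It has a pole at $x$, because $H^0(B(-mc)) \subset H^0(B) = 0$ by Lemma~\ref{lemma:incidence}(a). Hence the $\zeta_x$, $x \in S_i$, are linearly independent, and so are the products $\tau \zeta_x$. This proves condition (ii).

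Proposition~\ref{proposition:assembly} now gives a separating bundle of rank $n + 1 \le 2m^3 + 1$.
\end{proof}

\begin{theorem}\label{theorem:jets}
Let $C$ be a smooth projective curve of genus $g \ge 2$, let $k \ge 1$, and let $V$ be a semistable (resp.\ stable) vector bundle on $C$. If
\begin{equation*}
\mu(V) \ge (k+1)^4 g^2 + 2g + k + 1,
\end{equation*}
then $R^k(V)$ is semistable (resp.\ stable). In characteristic zero, the same conclusion holds if
\begin{equation*}
\mu(V) \ge 3(k+1)^5 g.
\end{equation*}
\end{theorem}

\begin{proof}
Put $V_0 = V(-mc)$. By \eqref{equation:jets-as-transform}, it suffices to treat $\Phi(V_0)$.

Assume the first bound. It says that $\rho = \mu(V_0) - g + 1$ satisfies $\rho \ge M^2 + g + 1$. Let $q = \deg h$. By Lemmas~\ref{lemma:inseparable} and~\ref{lemma:frobenius}, the curve $Z$ has genus $g$, and $h_{\ast}V_0$ is semistable (resp.\ stable). By \eqref{equation:descent} we have $\delta = M/q$, so $q \le M$. Since $M^2/q \ge M \ge g+1$, we get
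\begin{equation*}
\rho - \frac{M^2}{q} - q(g+1) \ge (q-1)\left( \frac{M^2}{q} - g - 1 \right) \ge 0.
\end{equation*}
Direct image by $h$ preserves Euler characteristics, so
\begin{equation*}
\mu(h_{\ast}V_0) = \frac{\rho}{q} + g - 1 \ge \delta^2 + 2g.
\end{equation*}
The assertion follows from Theorem~\ref{theorem:picard}.

Now assume that the characteristic is zero and that the second bound holds. Then $\varphi$ is birational onto its image by Lemma~\ref{lemma:inseparable}. By Proposition~\ref{proposition:small-rank}, there is a separating bundle of rank $\ell \le 2m^3 + 1$. Since $m \ge 2$, we have
\begin{equation*}
\ell M + 2g + m \le (2m^5 + m^2 + 2)g + m \le 3m^5 g.
\end{equation*}
Hence $\mu(V_0) \ge \ell M + 2g$, and Theorem~\ref{theorem:transform} applies.
\end{proof}

\begin{corollary}\label{corollary:HN}
Suppose that $\mu_{\min}(V)$ satisfies a bound of Theorem~\ref{theorem:jets} valid in the given characteristic. If $0 = V_0 \subset V_1 \subset \dotsb \subset V_n = V$ is the Harder--Narasimhan filtration of $V$, then the bundles $R^k(V_i)$ form the Harder--Narasimhan filtration of $R^k(V)$.
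\end{corollary}

\begin{proof}
We have $H^1(V_i(-my)) = 0$ for all $i$ and all $y \in C$. Hence $R^k(V_i)/R^k(V_{i-1}) \cong R^k(V_i/V_{i-1})$. These bundles are semistable by Theorem~\ref{theorem:jets}, and their slopes decrease strictly by \eqref{equation:slope}.
\end{proof}

\begin{remarks}\hfill
\begin{enumerate}[(a)]
\item Take $k = 1$ and let $V$ be a line bundle. Then Theorem~\ref{theorem:jets} says that a curve of genus $g \ge 2$, embedded by a complete linear series of degree at least $16g^2 + 2g + 2$, has a stable normal bundle in every characteristic. This includes characteristic $2$, where the twisted conormal bundle is a Frobenius pullback; see \cite{Coskun-Larson-Vogt} for the obstructions which this causes in other situations.

\item In characteristic zero, the last assertion of Theorem~\ref{theorem:transform} shows that a stable bundle $V$ with $\mu(V) \ge 3(k+1)^5 g$ is determined, among such bundles, by $R^k(V)$.
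\end{enumerate}
\end{remarks}

\subsection{Gaussian maps}

\begin{theorem}\label{theorem:gaussian}
Let $V$ be a semistable bundle satisfying the hypotheses of Theorem~\ref{theorem:jets}. The map
\begin{equation*}
H^0(V) \otimes H^0(E) \to H^0(P^k(V) \otimes E)
\end{equation*}
is surjective for every semistable bundle $E$ with
\begin{equation*}
\mu(E) > 2g - 1 + k + \frac{(k+1)^2 g}{\mu(V) - g - k}.
\end{equation*}
It fails to be surjective for some semistable $E$ whose slope equals the right hand side.
\end{theorem}

\begin{proof}
Put $R = R^k(V)$. This bundle is semistable by Theorem~\ref{theorem:jets}. By \eqref{equation:slope}, the right hand side of the inequality equals $2g - 2 - \mu(R)$. Let $E$ be semistable with $\mu(E) \ge 2g - 2 - \mu(R)$. Then $H^1(E) = 0$. Tensoring the sequence
\begin{equation*}
0 \to R \to H^0(V) \otimes \OO_C \to P^k(V) \to 0
\end{equation*}
by $E$, we find that the cokernel of the map in the statement is
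\begin{equation*}
H^1(R \otimes E) \cong \Hom(R, K_C \otimes E^{\vee})^{\vee}.
\end{equation*}
If the inequality is strict, then $\mu(R) > \mu(K_C \otimes E^{\vee})$, and this space is zero by semistability. For the semistable bundle $E = K_C \otimes R^{\vee}$, equality holds and the space is nonzero.
\end{proof}

\end{document}
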